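\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ap}{(\underline a,\underline p)}
\DeclareMathOperator{\Gr}{Gr}

\title{A short proof of wall-crossing for the liquid bin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramassamy and Terlat proved that the liquid bin model converges exponentially fast to a unique stationary evolution, computed its speed on regions of the parameter space indexed by Dyck paths, and determined how these regions meet. We give a short self-contained proof of all three results. The jump times of the cursors obey a recurrence given by a minimum of weighted averages, which is a contraction modulo time shifts. Its fixed point provides global coordinates on the parameter space, in which the walls are hyperplanes. As by-products, every region is contractible and every cyclic order occurs as an order of cursor jumps.
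\end{abstract}

\section{Introduction}
\label{sec:intro}

The liquid bin model is a deterministic counterpart of the infinite bin model of Foss and Konstantopoulos \cite{FK}, a particle system surveyed in \cite{FKMR}. It was introduced by Ramassamy and Terlat \cite{RT}, whose three main theorems describe its long-time behavior, its speed, and the walls across which the formula for the speed changes. In this article we derive these theorems from one contraction estimate and one change of coordinates. No result of \cite{RT} is used in their proofs.

\subsection{The liquid bin model}
\label{subsec:model}

Fix $N\geq1$. The parameters are real numbers $0<a_1<\cdots<a_N$ and $p_1,\ldots,p_N>0$, and $P^{2N}$ is the set of all such tuples $\ap$. We write $a_0:=0$ and
\[
d_i:=a_i-a_{i-1},\qquad q_i:=p_1+\cdots+p_i,\qquad
\rho:=1-\frac{q_1}{q_N}\in[0,1),\qquad L:=\frac{a_N-a_1}{q_1}.
\]
We also set $r_+:=\max(r,0)$ and $0^0:=1$.

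A \emph{configuration} is a sequence $x=(x_k)_{k\in\ZZ}$ with infinite sum, whose terms are positive up to some index, called the \emph{front}, and zero afterwards. The number $x_k$ is the volume of liquid in bin $k$. Put $y_k:=\sum_{m\geq k}x_m$. The $i$-th \emph{cursor} lies in the bin of index $c_i:=\max\{k\mid y_k\geq a_i\}$. In an \emph{evolution} $(x(t))_{t\geq0}$ of the model, each cursor $i$ pours liquid at rate $p_i$ into bin $c_i(t)+1$.

Two configurations are \emph{equivalent} if their first $a_N$ units of liquid, counted from the right, occupy the same positions. In other words, they have the same truncated sums $\hat y_k:=\min(y_k,a_N)$. A configuration $x(0)$ is \emph{stationary} if, for some $T'>0$, the configuration $x(T')$ is equivalent to $x(0)$ moved one bin to the right. An evolution is stationary if all its configurations are.

\subsection{Stationarity, speed and regions}
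\label{subsec:results}

The first result is \cite[Theorem 1.2]{RT}, with explicit constants. Remark~\ref{rem:comparison} matches it with the quantitative statements of that paper.

\begin{theorem}
\label{thm:statio}
Let $\ap\in P^{2N}$. There exist $T>0$ and an evolution $(\tilde x(t))_{t\in\RR}$, in which bin $0$ starts filling at time $0$, such that $\tilde x_{k+1}(t+T)=\tilde x_k(t)$ for all $k$ and $t$. Up to equivalence and a shift in time, $\tilde x$ is the only stationary evolution.

Moreover, let $x$ be any evolution, with the bins labeled so that $y_0(0)=0$. For $k\geq0$, let $T_k:=\inf\{t\geq0\mid y_k(t)>0\}$ be the time at which the front reaches bin $k$. Then there exists $t_*\in\RR$ such that, for all integers $0\leq\ell\leq k$:
\begin{enumerate}[label=\textup{\Alph*.}]
\item $|T_{k+1}-T_k-T|\leq L\rho^k$;
\item $\sup_{t\geq0}|x_{k-\ell}(T_k+t)-\tilde x_{-\ell}(t)|\leq 2q_NL\rho^{k-\ell}$;
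\item $\sup_{t\geq0}|x_k(t)-\tilde x_k(t-t_*)|\leq 2q_NL\rho^{k}$.
\end{enumerate}
\end{theorem}

In particular the front has \emph{speed} $1/T$, whatever the initial configuration. The formula for this speed depends on which cursors meet.

Order the set $E_N:=\{(i,j)\mid 1\leq i<j\leq N\}$ by nesting: $(i',j')\preceq(i,j)$ when $i\leq i'<j'\leq j$. A \emph{DC graph} is a directed graph $G$ on $\llbracket1,N\rrbracket$ whose edge set $E(G)$ is a downward closed subset of $E_N$. Such graphs are in bijection with Dyck paths of length $2N$. Let $\Gr\ap$ be the graph whose edges are the pairs $(i,j)\in E_N$ such that cursors $i$ and $j$ share a bin at some time in $\tilde x$. It is a DC graph because $c_1\geq\cdots\geq c_N$. The \emph{region} $P_G$ is the set of parameters with $\Gr\ap=G$.

Given a DC graph $G$, let $b(i)$ be the largest $j$ such that $j=i$ or $(i,j)\in E(G)$, and put $b(0):=1$. Define an $N\times N$ matrix $\gamma$ by
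\[
\gamma_{i,j}:=\frac{q_{b(i)}-q_{\max(j-1,b(i-1))}}{q_{b(i-1)}}\quad\text{if }(i,j)\in E(G),
\qquad \gamma_{i,j}:=0\quad\text{otherwise}.
\]
It is non-negative and strictly upper triangular. Set $\Gamma:=\sum_{n\geq0}\gamma^n=(I-\gamma)^{-1}$, so that $\Gamma_{i,j}$ is the total weight of the directed paths from $i$ to $j$ in $G$. The second result is \cite[Theorem 1.3]{RT}, together with the continuity of the speed.

\begin{theorem}
\label{thm:speed}
The speed is a continuous function on $P^{2N}$. On the region $P_G$ it is given by
\begin{equation}
\label{eq:speed}
\frac1T=\frac{1+\sum_{j=1}^N\Gamma_{1,j}\frac{q_{b(j)}-q_{b(j-1)}}{q_{b(j-1)}}}
{\sum_{j=1}^N\Gamma_{1,j}\frac{d_j}{q_{b(j-1)}}}.
\end{equation}
\end{theorem}

The third result contains \cite[Theorems 1.5 and 4.10]{RT}. Its contractibility statement answers \cite[Open question 1.4]{RT}. Boundaries are taken in $P^{2N}$, and dimension means covering dimension.

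\begin{theorem}
\label{thm:adjacency}
For every DC graph $G$, the region $P_G$ is contractible and has non-empty interior. For distinct DC graphs $G_1$ and $G_2$, the boundaries $\partial P_{G_1}$ and $\partial P_{G_2}$ meet exactly when the symmetric difference $E(G_1)\Delta E(G_2)$ is an antichain of $(E_N,\preceq)$. Their intersection then has dimension $2N-|E(G_1)\Delta E(G_2)|$.
\end{theorem}

Theorems~\ref{thm:speed} and~\ref{thm:adjacency} will follow from a change of coordinates. Let
\[
W:=\{(T,\sigma)\in\RR\times\RR^N\mid T>0,\ 0=\sigma_1<\sigma_2<\cdots<\sigma_N\},
\]
viewed as an open convex subset of $\RR^N$ with coordinates $T,\sigma_2,\ldots,\sigma_N$. Consider the relations
\begin{equation}
\label{eq:system}
a_i=\sum_{j=1}^Np_j\,(T+\sigma_i-\sigma_j)_+,\qquad 1\leq i\leq N.
\end{equation}

\begin{theorem}
\label{thm:coordinates}
The map $\Theta:(T,\sigma,\underline p)\mapsto\ap$ defined by \eqref{eq:system} is a homeomorphism from $W\times\RR_{>0}^N$ onto $P^{2N}$. For $\ap=\Theta(T,\sigma,\underline p)$, the evolution $\tilde x$ has speed $1/T$, its $i$-th cursor jumps at the times $\sigma_i+T\ZZ$, and for $(i,j)\in E_N$,
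\begin{equation}
\label{eq:edge}
(i,j)\text{ is an edge of }\Gr\ap\iff\sigma_j-\sigma_i<T.
\end{equation}
\end{theorem}

Thus one may choose the jump times freely and compute the $a_i$ afterwards.

\begin{example}
Take $N=2$, $\underline p=(\frac12,\frac32)$, $T=\frac98$ and $\sigma_2=\frac12$. Then \eqref{eq:system} gives $\underline a=(\frac32,\frac52)$, and the two cursors meet since $\sigma_2<T$. This is the evolution drawn in \cite[Figure 1]{RT}.
\end{example}

\subsection{Relation to earlier work}

The only earlier proof of these results that we know of is the one in \cite{RT}, and we keep several of its ingredients. The sums $y_k$ are the positions of the cars in its car model. Formula~\eqref{eq:trajectory} below and the system \eqref{eq:system} appear there. The linear algebra of Subsection~\ref{subsec:solving} is a condensed form of the proof of \cite[Theorem 4.5]{RT}. The simplification lies in two places.

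First, \cite{RT} describes the recurrence by one affine map for each DC graph, and obtains the ratio $\rho$ in the supremum norm for suitably ordered pairs of vectors. This calls for a monotonicity property, for extremal trajectories that enclose all the others, and for an interpolation argument that follows the changes of graph. We observe that the recurrence is the \emph{minimum} of the affine maps, and we measure vectors by their oscillation. The contraction then holds for all pairs of vectors, and these three steps disappear. The minimum is the Bellman operator of an average-cost Markov decision process in which every transition leads to state $1$ with probability at least $q_1/q_N$. The contraction argument for such operators is classical: it goes back to White \cite{White}, see also \cite{Puterman}.

Second, \cite{RT} studies the regions in the coordinates $\ap$, where the walls are curved. Points of the regions and of their common boundaries are found by two inductions on $N$, each perturbing the degenerate case $p_N=0$. We instead read \eqref{eq:system} as a formula for $\underline a$, after which only linear inequalities remain. At $T=1$ these inequalities are well known. They describe unit interval representations of semiorders \cite{SS}, or the dominant regions of the Catalan arrangement \cite{Shi} (see \cite[Section 3]{Panyushev}). The faces of that arrangement are described in \cite{Levear}. The one fact that we need about them, Lemma~\ref{lem:signs}, is therefore not new, and we prove it directly.

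The only outside results that we use are Banach's fixed point theorem and the fact that a subset of $\RR^n$ with non-empty interior has covering dimension $n$ \cite{HW}.

\subsection*{Organization of the paper}

Section~\ref{sec:jumps} reduces the dynamics to the iteration of a map on $\RR^N$. Section~\ref{sec:stationary} shows that this map contracts and deduces Theorem~\ref{thm:statio}. Theorems~\ref{thm:coordinates} and~\ref{thm:speed} are proved in Section~\ref{sec:speed}. Section~\ref{sec:adjacency} contains the proof of Theorem~\ref{thm:adjacency} and an application to cyclic orders.

\section{The jump times of the cursors}
\label{sec:jumps}

In this section we write the dynamics in terms of the sums $y_k$, then in terms of the times at which the cursors jump.

\subsection{Definition of the dynamics}

Cursor $j$ contributes to $y_k$ exactly when $c_j+1\geq k$, that is, when $y_{k-1}\geq a_j$. The rule of Subsection~\ref{subsec:model} therefore means that
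\begin{equation}
\label{eq:dynamics}
y_k(t)=y_k(0)+\sum_{j=1}^Np_j\int_0^t\mathbf 1_{\{y_{k-1}(r)\geq a_j\}}\,dr,
\qquad k\in\ZZ,\ t\geq0.
\end{equation}
The construction in \cite[Subsection 2.1]{RT} integrates this equation from one cursor jump to the next, so it defines the same dynamics.

\begin{lemma}
\label{lem:dynamics}
For every initial configuration, \eqref{eq:dynamics} has a unique solution. Each $y_k$ is continuous, non-decreasing and unbounded, and $y_k\leq y_{k-1}$. Evolutions that are equivalent at time $0$ are equivalent at all times.
\end{lemma}

\begin{proof}
Any solution is non-decreasing in $t$. For all sufficiently negative $k$ we have $y_{k-1}(0)\geq y_k(0)\geq a_N$, which forces $y_k(t)=y_k(0)+q_Nt$ and $\hat y_k\equiv a_N$. All the claims follow by increasing induction on $k$. Indeed, \eqref{eq:dynamics} expresses $y_k$ as a non-decreasing function of $y_k(0)$ and $y_{k-1}$, it makes $y_k$ unbounded if $y_{k-1}$ is, and it determines $\hat y_k$ from $\hat y_k(0)$ and $\hat y_{k-1}$.
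\end{proof}

\subsection{A recurrence for the jump times}

Let $\tau^k_j:=\min\{t\geq0\mid y_{k-1}(t)\geq a_j\}$ be the time from which cursor $j$ contributes to $y_k$. The vector $\tau^k\in\RR^N$ has non-decreasing coordinates, and \eqref{eq:dynamics} becomes
\begin{equation}
\label{eq:trajectory}
y_k(t)=y_k(0)+Y_{\tau^k}(t),\qquad\text{where}\quad Y_s(t):=\sum_{j=1}^Np_j(t-s_j)_+.
\end{equation}
Define $F:\RR^N\to\RR^N$ by
\begin{equation}
\label{eq:F}
F(s)_i:=\min_{1\leq m\leq N}\frac{a_i+p_1s_1+\cdots+p_ms_m}{q_m}.
\end{equation}
For $c\in\RR$, we write $s+c$ for the vector with coordinates $s_i+c$. Note that $F(s+c)=F(s)+c$.

\begin{lemma}[recurrence]
\label{lem:recurrence}
If $s_1\leq\cdots\leq s_N$, then $F(s)_i$ is the unique solution $t$ of $Y_s(t)=a_i$. Consequently, $\tau^{k+1}=F(\tau^k)$ whenever $y_k(0)=0$.
\end{lemma}

\begin{proof}
The function $Y_s$ vanishes up to time $s_1$, then increases strictly and continuously to infinity. So the solution is unique, and it is the least $t$ with $Y_s(t)\geq a_i$. The indices $j$ with $t>s_j$ form an initial segment, hence
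\[
Y_s(t)=\max_{0\leq m\leq N}\sum_{j=1}^mp_j(t-s_j).
\]
As $a_i>0$, we have $Y_s(t)\geq a_i$ if and only if $q_mt\geq a_i+p_1s_1+\cdots+p_ms_m$ for some $m\geq1$, which means $t\geq F(s)_i$. The last claim follows from \eqref{eq:trajectory}.
\end{proof}

\section{The stationary evolution}
\label{sec:stationary}

In this section we fix $\ap\in P^{2N}$ and prove Theorem~\ref{thm:statio}.

\subsection{Contraction property and existence}

For $u\in\RR^N$, let $J(u):=[\min u,\max u]$ and let $\|u\|:=\max u-\min u$ be the \emph{oscillation} of $u$. It is a seminorm with $\|u+c\|=\|u\|$, and it is a norm on the hyperplane $H:=\{u\mid u_1=0\}$.

\begin{lemma}[contraction]
\label{lem:contraction}
For all $s,s'\in\RR^N$,
\[
J\big(F(s)-F(s')\big)\subseteq J(s-s')\qquad\text{and}\qquad\|F(s)-F(s')\|\leq\rho\,\|s-s'\|.
\]
\end{lemma}

\begin{proof}
Put $u:=s-s'$. Fix $i$, and let $m$ attain the minimum defining $F(s')_i$. Then
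\[
F(s)_i-F(s')_i\leq\frac{p_1u_1+\cdots+p_mu_m}{q_m}\leq(1-\rho)u_1+\rho\max u,
\]
because the middle term is an average in which $u_1$ has weight $q_1/q_m\geq1-\rho$. Exchanging $s$ and $s'$ gives $F(s)_i-F(s')_i\geq(1-\rho)u_1+\rho\min u$. These two bounds do not depend on $i$, lie in $J(u)$, and differ by $\rho\|u\|$.
\end{proof}

\begin{proposition}
\label{prop:fixed}
The system \eqref{eq:system} has exactly one solution $(T,\sigma)\in W$. It satisfies $F(\sigma)=\sigma+T$.
\end{proposition}

\begin{proof}
The system reads $Y_\sigma(T+\sigma_i)=a_i$ for all $i$. On $W$ it is thus equivalent to $F(\sigma)=\sigma+T$, by Lemma~\ref{lem:recurrence}. By Lemma~\ref{lem:contraction}, the map $s\mapsto F(s)-F(s)_1$ is a contraction of $H$, so it has a unique fixed point. Hence exactly one pair $(T,\sigma)\in\RR\times H$ satisfies $F(\sigma)=\sigma+T$. This pair lies in $W$. Indeed, $F(\sigma)_i$ increases strictly with $i$ because $a_i$ does, so $0=\sigma_1<\cdots<\sigma_N$, and then $T=F(\sigma)_1>0$ by \eqref{eq:F}.
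\end{proof}

With this pair $(T,\sigma)$, set for all $k\in\ZZ$ and $t\in\RR$
\[
\tilde y_k(t):=Y_\sigma(t-kT),\qquad \tilde x_k(t):=\tilde y_k(t)-\tilde y_{k+1}(t).
\]
The volume $\tilde x_k(t)$ is positive if $t>kT$ and zero otherwise, and $\tilde y_k(t)\to\infty$ as $k\to-\infty$. So $\tilde x(t)$ is a configuration, with sums $\tilde y_k(t)$. Since $Y_\sigma(T+\sigma_j)=a_j$, we have
\begin{equation}
\label{eq:wave}
\tilde y_{k-1}(t)\geq a_j\iff t\geq kT+\sigma_j.
\end{equation}
The right derivative of $\tilde y_k$ is $\sum_jp_j\mathbf 1_{\{t\geq kT+\sigma_j\}}$, so \eqref{eq:wave} shows that $\tilde y$ solves \eqref{eq:dynamics}. Finally $\tilde x_{k+1}(t+T)=\tilde x_k(t)$. This proves the existence part of Theorem~\ref{thm:statio}.

\subsection{Exponential convergence and uniqueness}

\begin{proof}[End of the proof of Theorem~\ref{thm:statio}]
Let $x$ be an evolution with $y_0(0)=0$. For $k\geq0$, set
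\[
J_k:=J(\tau^k-\sigma-kT).
\]
We first bound the length of $J_0$. From time $\tau^0_1$ on, we have $y_{-2}\geq y_{-1}\geq a_1$, so $y_{-1}$ grows at rate at least $q_1$. Hence $\tau^0_N-\tau^0_1\leq L$. Likewise $\sigma_N\leq L$, since $a_N-a_1=Y_\sigma(T+\sigma_N)-Y_\sigma(T)\geq q_1\sigma_N$. For $i<j$, both $\tau^0_j-\tau^0_i$ and $\sigma_j-\sigma_i$ thus lie in $[0,L]$, which gives $\|\tau^0-\sigma\|\leq L$.

The sequences $(\tau^k)_{k\geq0}$ and $(\sigma+kT)_{k\geq0}$ are orbits of $F$. By Lemma~\ref{lem:contraction}, the intervals $J_k$ are nested and $J_k$ has length at most $L\rho^k$. Let $t_*$ be their common point. If $c\in J_k$ and $m\geq k$, then $|\tau^m_j-\sigma_j-mT-c|\leq L\rho^k$ for all $j$, so \eqref{eq:trajectory} yields
\begin{equation}
\label{eq:estimate}
\sup_{t\geq0}|y_m(t)-\tilde y_m(t-c)|\leq q_NL\rho^k,\qquad c\in J_k,\quad m\geq k\geq0.
\end{equation}

\emph{Convergence.} We have $T_k=\tau^k_1$ and $\sigma_1=0$, so $T_k-kT\in J_k$. Item A holds because $T_{k+1}-(k+1)T$ also lies in $J_k$. Since $x_k=y_k-y_{k+1}$, item C follows from \eqref{eq:estimate} with $c=t_*$. Item B follows in the same way with $c=T_k-kT\in J_{k-\ell}$, because $\tilde x_{k-\ell}(t+kT)=\tilde x_{-\ell}(t)$.

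\emph{Uniqueness.} Let $x(0)$ be stationary, with associated time $T'$. Relabeling the bins only shifts $\tilde x$ in time, so we may assume $y_0(0)=0$. By the last claim of Lemma~\ref{lem:dynamics}, $\hat y_{k+1}(t+T')=\hat y_k(t)$ for all $k\in\ZZ$ and $t\geq0$. Hence $T_{k+1}=T_k+T'$ for $k\geq0$, and item A forces $T'=T$. For all $k\in\ZZ$ and $t\geq0$, the estimate \eqref{eq:estimate} with $c=t_*$ now gives
\[
\hat y_k(t)=\lim_{n\to\infty}\hat y_{k+n}(t+nT)=\min\big(\tilde y_k(t-t_*),a_N\big).
\]
Thus $x(t)$ is equivalent to $\tilde x(t-t_*)$ for all $t\geq0$.
\end{proof}

\begin{remark}
\label{rem:comparison}
The stationary trajectories of \cite[Definition 3.2]{RT} are the functions $Y_\sigma$ with $(T,\sigma)\in W$ solving \eqref{eq:system}. So Proposition~\ref{prop:fixed}, together with \eqref{eq:estimate} for $m=k$ and $c=T_k-kT$, gives \cite[Theorem 3.11]{RT} with the constant $\kappa=q_NL$, which does not depend on the initial configuration. Items A and B give the statements bearing these names in \cite[Subsection 3.3]{RT}. Statement B is formulated there after a shift of the labels, for $0\leq\ell\leq M:=\lceil a_N/a_1\rceil$. If we shift the labels so that $y_{-M}(0)=0$, our bound becomes $2\kappa\rho^{k+M-\ell}\leq2\kappa\rho^k$ for all these $\ell$ and all $k\geq0$.
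\end{remark}

\section{Formula for the speed}
\label{sec:speed}

We now let the parameters vary. We first prove Theorem~\ref{thm:coordinates}, then solve \eqref{eq:system} on each region.

\subsection{New coordinates on the parameter space}

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
Let $(T,\sigma)\in W$ and $\underline p\in\RR_{>0}^N$. The function $Y_\sigma$ is positive and strictly increasing on $\RR_{>0}$, so the numbers $a_i=Y_\sigma(T+\sigma_i)$ satisfy $0<a_1<\cdots<a_N$. Hence $\Theta$ takes values in $P^{2N}$. It is continuous, and it is bijective by Proposition~\ref{prop:fixed}.

Let $(\underline a',\underline p')$ tend to $\ap$ in $P^{2N}$, and mark the associated objects with primes. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:contraction},
\[
\|\sigma'-\sigma\|=\|F'(\sigma')-F(\sigma)\|\leq\rho'\|\sigma'-\sigma\|+\|F'(\sigma)-F(\sigma)\|.
\]
As $\rho'\to\rho<1$ and $F'(\sigma)\to F(\sigma)$, we get $\sigma'\to\sigma$, and then $T'=F'(\sigma')_1\to T$. So $\Theta^{-1}$ is continuous.

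Finally, \eqref{eq:wave} shows that the $i$-th cursor of $\tilde x(t)$ is in bin $\lfloor(t-\sigma_i)/T\rfloor-1$. It therefore jumps at the times $\sigma_i+T\ZZ$. For $i<j$, the integers $\lfloor(t-\sigma_i)/T\rfloor$ and $\lfloor(t-\sigma_j)/T\rfloor$ agree for some $t$ if and only if $\sigma_j-\sigma_i<T$.
\end{proof}

\subsection{Solving the system on a region}
\label{subsec:solving}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Continuity follows from Theorem~\ref{thm:coordinates}. Let $\ap\in P_G$. Put $t_0:=0$ and, for $1\leq i\leq N$, put $t_i:=T+\sigma_i$ and $z_i:=t_i-t_{i-1}$, so that $z_1=T$. By \eqref{eq:edge}, the system \eqref{eq:system} reads
\[
a_i=\sum_{m=1}^{b(i)}p_m(t_i-\sigma_m).
\]
This also holds for $i=0$, where both sides vanish. The function $b$ is non-decreasing because $G$ is a DC graph, and $t_i-\sigma_m=T-(z_{i+1}+\cdots+z_m)$ for $m\geq i\geq1$. Subtracting consecutive equations gives, for $1\leq i\leq N$,
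\[
d_i=q_{b(i-1)}z_i+\sum_{b(i-1)<m\leq b(i)}p_m\big(T-(z_{i+1}+\cdots+z_m)\big).
\]
For $i<j\leq b(i)$, the variable $z_j$ occurs in the terms with $\max(j-1,b(i-1))<m\leq b(i)$. Dividing by $q_{b(i-1)}$, we obtain
\[
z_i-\sum_{j=1}^N\gamma_{i,j}z_j=\frac{d_i-(q_{b(i)}-q_{b(i-1)})T}{q_{b(i-1)}}.
\]
Multiply by $\Gamma=(I-\gamma)^{-1}$ and take the first coordinate:
\[
T=\sum_{j=1}^N\Gamma_{1,j}\,\frac{d_j-(q_{b(j)}-q_{b(j-1)})T}{q_{b(j-1)}}.
\]
This rearranges to \eqref{eq:speed}, whose denominator is at least $d_1/q_1>0$.
\end{proof}

\section{Topology and adjacency of the regions}
\label{sec:adjacency}

For $e=(i,j)\in E_N$, consider the linear form $h_e(T,\sigma):=\sigma_j-\sigma_i-T$. By Theorem~\ref{thm:coordinates}, the homeomorphism $\Theta$ identifies $P_G$ with $W_G\times\RR_{>0}^N$, where $W_G$ is the convex set
\[
W_G:=\{w\in W\mid h_e(w)<0\text{ for }e\in E(G),\ h_e(w)\geq0\text{ for }e\notin E(G)\}.
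\]
It remains to see which signs the forms $h_e$ can take on $W$.

\subsection{Prescribing the signs}

\begin{lemma}
\label{lem:signs}
Let $D\subseteq D'$ be downward closed subsets of $E_N$ such that $A:=D'\setminus D$ is an antichain, possibly empty. There exists $w\in W$ such that $h_e(w)$ is negative for $e\in D$, zero for $e\in A$ and positive for $e\notin D'$.
\end{lemma}

\begin{proof}
Take $T=1$ and $\sigma_1=0$. Let $j\geq2$, and suppose that $\sigma_1<\cdots<\sigma_{j-1}$ give the required signs to all pairs of indices smaller than $j$. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item As $i$ increases from $1$ to $j-1$, the pair $(i,j)$ is first outside $D'$, then in $A$, then in $D$. Each stage may be empty, and the second one has at most one element.
\item If $(i,j)\in D'$, then $\sigma_i+1>\sigma_{j-1}$. This is clear for $i=j-1$. For $i<j-1$ it suffices to check that $(i,j-1)\in D$. If $(i,j)\in D$, this holds by downward closure. If $(i,j)\in A$, then $(i,j-1)$ lies in $D'$ but not in the antichain $A$.
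\end{enumerate}
If some $(i,j)$ lies in $A$, set $\sigma_j:=\sigma_i+1$. Then $\sigma_j>\sigma_{j-1}$ by (ii), and the new signs are correct by (i). Otherwise, $\sigma_j$ has to exceed $\sigma_{j-1}$ and the numbers $\sigma_i+1$ with $(i,j)\notin D'$, and to be smaller than the numbers $\sigma_i+1$ with $(i,j)\in D$. By (i) and (ii), each lower bound is smaller than each upper bound, so such a $\sigma_j$ exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adjacency}}

Lemma~\ref{lem:signs} with $D=D'=E(G)$ provides an interior point $w_G$ of $W_G$. So $P_G$ has non-empty interior. It is contractible, being homeomorphic to a non-empty convex set.

The closure $\overline{W_G}$ of $W_G$ in $W$ is obtained by replacing $h_e<0$ with $h_e\leq0$ in its definition. Indeed, if $w\in W$ satisfies the weak inequalities, then $(1-\varepsilon)w+\varepsilon w_G\in W_G$ for all $0<\varepsilon\leq1$.

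Let $G_1\neq G_2$, and set
\[
D:=E(G_1)\cap E(G_2),\qquad D':=E(G_1)\cup E(G_2),\qquad A:=D'\setminus D=E(G_1)\Delta E(G_2).
\]
The two regions are disjoint, so a point lying in both closures is interior to neither. Therefore $\partial P_{G_1}\cap\partial P_{G_2}=\overline{P_{G_1}}\cap\overline{P_{G_2}}=\Theta(K\times\RR_{>0}^N)$, where $K:=\overline{W_{G_1}}\cap\overline{W_{G_2}}$ is the subset of $W$ defined by
\[
h_e\leq0\ \text{ for }e\in D,\qquad h_e=0\ \text{ for }e\in A,\qquad h_e\geq0\ \text{ for }e\notin D'.
\]
If $e'\preceq e$ and $e'\neq e$, then $h_{e'}<h_e$ on $W$, since $\sigma$ is strictly increasing. So $K$ is empty unless $A$ is an antichain.

Suppose that $A$ is an antichain. Its elements $(i,j)$ have distinct right endpoints $j$, so the equations $\sigma_j=\sigma_i+T$ for $(i,j)\in A$ form a triangular system. They define a linear subspace $V\supseteq K$ of dimension $N-|A|$. Lemma~\ref{lem:signs} provides a point of $K$ at which all the remaining inequalities are strict, so $K$ has non-empty interior in $V$. Hence $K\times\RR_{>0}^N$ has non-empty interior in $V\times\RR^N$, and its dimension is $2N-|A|$. \qed

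\subsection{Cyclic orders of the jumps}

We end with one more consequence of Theorem~\ref{thm:coordinates}. It relies on the encoding of cyclic orders by partial sums modulo $1$, as in \cite{AJVR}.

\begin{corollary}
Every total cyclic order on $\llbracket1,N\rrbracket$ is the order in which the cursors jump in $\tilde x$, for some parameters such that $\Gr\ap$ is connected and no two cursors jump simultaneously.
\end{corollary}

\begin{proof}
Place distinct points $\theta_1=0,\theta_2,\ldots,\theta_N$ on $\RR/\ZZ$ in the given cyclic order. Lift them to real numbers $\sigma_i$ with $\sigma_1=0$ and $0<\sigma_{i+1}-\sigma_i<1$. Take $\ap=\Theta(1,\sigma,\underline p)$, for any $\underline p$. Then cursor $i$ jumps at the times congruent to $\theta_i$ modulo $1$, and every pair $(i,i+1)$ is an edge by \eqref{eq:edge}.
\end{proof}

In \cite[Subsection 1.3]{RT}, a connected graph $\Gr\ap$ is recovered from the cyclic order of the jumps, and the cyclic orders leading to a graph $G$ are identified with the circular extensions of a partial cyclic order $Z'_G$. Under that identification, the corollary is \cite[Conjecture 1.8]{RT}.

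\end{document}
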